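# Amorphic association schemes of negative Latin square type on general abelian $p$-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis and Xiang constructed a 4-class amorphic association scheme of negative Latin square type on $\mathbb Z_4^2\times\mathbb Z_2^{4\ell-4}$. Let $G$ be any abelian $p$-group of square order, and let $m$ be its number of cyclic factors of maximal order. We show that the largest number of classes of such a Cayley scheme on $G$ is at most $p^m$, and is at least $p^{\lfloor (m-6)/20\rfloor}+2$ when $m\ge26$. Nothing is assumed about the exponent or the smaller cyclic factors. For odd $p$ and rank at least 4, we show that a 3-class scheme exists if and only if $m\ge2$. The method also determines the abelian 2-groups that contain a reversible Hadamard difference set.

## 1. Introduction

Let $G$ be an abelian group of order $n^2$, and let $r$ be a positive integer. A set $D\subseteq G\setminus\{0\}$ is an **NL($r$)-set** if
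$$|D|=r(n+1),\qquad \chi(D)\in\{r,\ r-n\}\ \text{ for every character }\chi\neq1 .$$
Equivalently, $D=-D$ and $D$ is a partial difference set with the negative Latin square parameters
$$(n^2,\ r(n+1),\ \lambda,\ \mu),\qquad \lambda=r^2+3r-n,\quad \mu=r^2+r$$
(see [6, Lemma 1.2]). The Latin square analogue is an **L($r$)-set**, for which $|D|=r(n-1)$ and $\chi(D)\in\{-r,n-r\}$.

An **NL-scheme of type $(r_1,\dots,r_d)$** on $G$ is a partition of $G\setminus\{0\}$ into NL($r_i$)-sets. Necessarily $\sum r_i=n-1$. Van Dam [4] proved that a decomposition of a complete graph into strongly regular graphs of negative Latin square type is an amorphic association scheme. So the Cayley graphs of an NL-scheme form a $d$-class amorphic scheme. Let $d(G)$ be the largest possible $d$.

For an abelian $p$-group $G$ of exponent $p^k>1$, let $m(G)$ be the number of factors $\mathbb Z_{p^k}$ in a cyclic decomposition. The rank of $G$ is the total number of cyclic factors.

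### Previous results

- Davis and Xiang [6, Theorem 3.6], building on [5], constructed an NL-scheme of type $(\frac n4-1,\frac n4,\frac n4,\frac n4)$ on $\mathbb Z_4^2\times\mathbb Z_2^{4\ell-4}$. They also constructed $(q+2)$-class NL-schemes on $\mathbb F_{q^2}^{2\ell}$, and asked whether these can be lifted to Galois rings when $q>2$.

- Polhill [10] and Chen and Polhill [3] reached arbitrarily large exponents. Their results, tabulated in [8], include four classes on
$$\mathbb Z_2^{2u}\times\mathbb Z_4^{w+2}\times\prod_{i\ge3}\mathbb Z_{2^i}^{4s_i}\qquad(u\ne1,\ w\ne1,3)$$
and three classes on
$$\mathbb Z_3^{2u+2}\times\mathbb Z_9^w\times\prod_{i\ge3}\mathbb Z_{3^i}^{2s_i}\qquad(w\neq1).$$
Jedwab and Li [8] extended such families by multiplying small NL-schemes by packings of Latin square type.

- For arbitrary $p$, Polhill [11] constructed NL-sets in $\mathbb Z_p^{4s}\times\mathbb Z_{p^s}^4$. Further sets and amorphic schemes come from the products of Polhill, Davis and Smith [12] and the pseudo-quadratic bent functions of [3].

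- The 2026 paper [13] reports NL-schemes with three equal classes on $\mathbb Z_4^4$ and $\mathbb Z_8^4$, crediting unpublished work of Jedwab and collaborators. It derives NL-sets in five further groups.

These results concern groups of special shape. To my knowledge, for odd $p$ no NL-scheme with three or more classes was known on an abelian $p$-group without a direct factor $\mathbb Z_p$. For $p=2$, I know of no earlier one with four or more classes on a group whose cyclic factors all have order at least 8.

### New results

**Theorem A.** Let $p$ be a prime, let $t=p^s$ with $s\ge1$, and let $G$ be an abelian $p$-group of order $n^2$. Suppose that one of the following holds.

- **(a)** $m(G)\ge10s+6$.
- **(b)** $G\cong M^s$, where $M$ has square order, $m(M)\ge2$, and $M$ has rank at least 4.

If $\mathbb Z_p^{2s}$ has an NL-scheme of type $(r_1,\dots,r_d)$, then $G$ has an NL-scheme of type
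$$\Big(\frac nt-1,\ \frac{r_1n}t,\ \dots,\ \frac{r_dn}t\Big).$$
In particular:

1. If $t=q^2$, then $G$ has a $(q+2)$-class NL-scheme with one parameter $n/q^2-1$ and $q+1$ parameters $(q-1)n/q^2$.
2. If $p$ is odd, then $G$ has a 3-class NL-scheme.

The case $q=2$ gives the Davis–Xiang parameters on every abelian 2-group of square order with $m(G)\ge26$. Also, for all $p,k,e$, the homocyclic group $\mathbb Z_{p^k}^{8e}$ has an NL-scheme with $p^e+2$ classes.

The next two theorems show that $m(G)$ is the invariant that governs existence.

**Theorem B.** Let $G\ne0$ be an abelian $p$-group of square order, and let $m=m(G)$. Then $d(G)\le p^m$. If $m\ge26$, then
$$p^{\lfloor (m-6)/20\rfloor}+2\ \le\ d(G)\ \le\ p^m .$$

The Davis–Xiang scheme attains the upper bound, with $p=m=2$.

**Theorem C.** Let $p$ be odd, and let $G$ be an abelian $p$-group of order $n^2$ and rank at least 4. The following are equivalent.

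1. $G$ has a 3-class NL-scheme.
2. $G$ contains an NL($r$)-set for some $r$ with $1\le r\le n-2$.
3. $m(G)\ge2$.

The closing question of [6] concerns the case $j=1$ of the following corollary.

**Corollary D.** Let $q=p^e$, $\ell\ge2$ and $1\le j\le\ell$. Let $G$ be the additive group of $\mathrm{GR}(p^2,2e)^j\times\mathbb F_{q^2}^{2\ell-2j}$, of order $n^2$.

- If $j\ge2$ and $2\ell-j\ge4$, then $G$ has a $(q+2)$-class NL-scheme as in Theorem A(1).
- If $j=1$ and $q$ is odd, then $G$ contains no NL($n/q^2-1$)-set, so it has no scheme with those parameters.

The proof also works for Latin square type.

**Theorem E.** Let $t=p^s$, and let $G$ be an abelian $p$-group of order $n^2$ satisfying (a), or satisfying (b) without the rank condition. Then $G$ has a subgroup $U$ of order $n$ such that $G\setminus U$ is a disjoint union of $t$ L($n/t$)-sets.

This is an LP-packing in the terminology of [8].

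**Corollary F.** An abelian 2-group $G\neq0$ of square order contains a reversible Hadamard difference set if and only if $\exp G\le4$ or $m(G)\ge2$.

Earlier constructions give such sets in direct products of groups $\mathbb Z_4$, $\mathbb Z_{2^i}^2$ and $\mathbb Z_{2^{2i}}^3$; see [8, 14, 15]. The smallest group in Corollary F that is not of this form is $\mathbb Z_8^3\times\mathbb Z_2$. In Theorem C and Corollary F, I claim novelty for the existence direction. The necessity proofs use Schur's classical multiplier argument; compare Bercov [2] and Webster [15].

### Method

We partition $G$ layer by layer until only a small elementary abelian section remains. This kind of recursion is used for Latin square type by Jedwab and Li [8]. Our partition of a layer modifies the slope function $y/x$, which underlies constructions of Dillon [7] and Leung and Ma [9].

The new ingredient is a correction term that reverses the sign of the Fourier transform. Section 3 constructs it, by a Maiorana–McFarland type recursion, on groups that need not be modules over the relevant Galois ring.

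## 2. Good pairs and reductions

Throughout Sections 2–5, fix $t=p^s$ and a sign $\varepsilon\in\{+1,-1\}$. All groups are finite abelian $p$-groups. Write
$$C_k=\mathbb Z/p^k\mathbb Z,\qquad C_0=0 .$$
For $B\le G$, let $B^\perp\le\widehat G$ be the group of characters trivial on $B$. Put
$$\mathcal F_Gf(\chi)=|G|^{-1/2}\sum_{x\in G}f(x)\overline{\chi(x)} .$$

A pair $(X,Y)$ with $X\subseteq G$ and $Y\subseteq\widehat G$ is **good** if there are partitions $X=\bigsqcup_{i=1}^tX^{(i)}$ and $Y=\bigsqcup_{i=1}^tY^{(i)}$ such that
$$\mathcal F_G\big(1_{X^{(i)}}-t^{-1}1_X\big)=\varepsilon\big(1_{Y^{(i)}}-t^{-1}1_Y\big)\qquad(1\le i\le t).\tag{1}$$
By linearity, if $(X,Y)$ and $(X',Y')$ are good, $X\cap X'=\emptyset$ and $Y\cap Y'=\emptyset$, then $(X\cup X',Y\cup Y')$ is good.

Call a section $A/B$, where $B\le A\le G$, **balanced** if $|A||B|=|G|$. Let $\pi:A\to A/B$ be the projection, and let $\pi_*:B^\perp\to\widehat{A/B}$ be restriction. For a function $f$ on $A/B$, let $\tilde f$ equal $f\circ\pi$ on $A$ and $0$ elsewhere. Summing over cosets of $B$ and using $|B|\,|A/B|^{1/2}=|G|^{1/2}$ gives
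$$\mathcal F_G\tilde f(\chi)=\begin{cases}\mathcal F_{A/B}f(\pi_*\chi),&\chi\in B^\perp,\\ 0,&\chi\notin B^\perp.\end{cases}\tag{2}$$
Hence a good pair $(X,Y)$ of $A/B$ pulls back to a good pair $(\pi^{-1}X,\pi_*^{-1}Y)$ of $G$.

Write $G\rightsquigarrow H$ if $G$ has a balanced section $A/B\cong H$ such that $(G\setminus A,\ \widehat G\setminus B^\perp)$ is good.

This relation is transitive. Indeed, a further reduction of $A/B$ corresponds to subgroups $B\le B'\le A'\le A$ with $|A'||B'|=|G|$. Its good pair pulls back to $(A\setminus A',\,B^\perp\setminus B'^\perp)$, and we take the union with the first pair.

**Proposition 2.1.** Let $|G|=n^2$.

1. Suppose that $\varepsilon=-1$, $n>t$ and $G\rightsquigarrow C_1^{2s}$. Then an NL-scheme of type $(r_1,\dots,r_d)$ on $C_1^{2s}$ yields one of type $(n/t-1,r_1n/t,\dots,r_dn/t)$ on $G$.
2. Suppose that $\varepsilon=+1$ and $G\rightsquigarrow0$. Then the conclusion of Theorem E holds for $G$.

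*Proof.* (1) Let $H=A/B\cong C_1^{2s}$ be the section, and let $E_1,\dots,E_d$ be the given classes in $H$. Put $E_0=\{0\}$, $r_0=1$, $E_0^*=\{1\}$, and
$$E_j^*=\{\chi\in\widehat H\setminus\{1\}:\chi(E_j)=r_j-t\}\qquad(j\ge1).$$
Directly from the definitions,
$$\mathcal F_H(1_{E_j}-r_j/t)=-(1_{E_j^*}-r_j/t)\qquad(0\le j\le d).$$

Since $\sum_{j=0}^dr_j=t$, we can partition $\{1,\dots,t\}$ into sets $I_j$ of sizes $r_j$. Using the parts of the good pair $(G\setminus A,\widehat G\setminus B^\perp)$, define
$$D_j=\pi^{-1}(E_j)\cup\bigcup_{i\in I_j}X^{(i)},\qquad D_j^*=\pi_*^{-1}(E_j^*)\cup\bigcup_{i\in I_j}Y^{(i)} .$$
The sets $D_j$ partition $G$. We have $0\in D_j$ exactly when $j=0$, and $1\in D_j^*$ exactly when $j=0$. By (1) and (2),
$$\mathcal F_G(1_{D_j}-r_j/t)=-(1_{D_j^*}-r_j/t).$$
With $u_j=r_jn/t$, this gives
$$|D_j|=u_j(n+1)-n\delta_{j0},\qquad \chi(D_j)\in\{u_j,u_j-n\}\quad(\chi\ne1).$$
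Thus $D_j$ is an NL($u_j$)-set for $j\ge1$, and $D_0\setminus\{0\}$ is an NL($u_0-1$)-set.

(2) Here $A=B=U$ has order $n$. Evaluating (1) at the trivial character gives $|X^{(i)}|=n(n-1)/t$. For $\chi\neq1$, the sum $\chi(G\setminus U)$ equals $-n$ on $U^\perp$ and $0$ elsewhere. So (1) gives $\chi(X^{(i)})=n1_{Y^{(i)}}(\chi)-n/t$. ∎

## 3. Controlling the sign

We use standard facts about the Galois ring $R=\mathrm{GR}(p^k,a)$. Its additive group is $C_k^a$, its unit group is $R^\times=R\setminus pR$, and $R/pR=\mathbb F_{p^a}$. It has an additive character $\psi$, which we fix, such that every additive character is $y\mapsto\psi(by)$ for a unique $b\in R$. This character is nontrivial on $p^{k-1}R$ exactly when $b\in R^\times$.

**Definition.** A group $V$ is **$a$-ample** if the following holds for every $k\ge1$ with $p^kV=0$. With $R=\mathrm{GR}(p^k,a)$, there are maps
$$h:R^\times\times V\to R,\qquad h^*:R^\times\times\widehat V\to R$$
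such that, for all $x,b\in R^\times$ and $\chi\in\widehat V$,
$$\sum_{v\in V}\psi\big(b\,h(x,v)\big)\overline{\chi(v)}=\varepsilon\,|V|^{1/2}\,\psi\big(x\,h^*(b,\chi)\big).\tag{3}$$

If $\varepsilon=+1$, the trivial group is $a$-ample, with $h=h^*=0$.

**Lemma 3.1.** If $j\ge a$, then $C_1^{2j}$ is $a$-ample.

*Proof.* Let $K=\mathbb F_{p^j}$ and $V=K^2$, and let $\phi$ be a nontrivial additive character of $K$. If $\varepsilon=+1$, put $Q(v)=v_1v_2$. If $\varepsilon=-1$, let $Q$ be the norm form of the quadratic extension of $K$, which takes each nonzero value $|K|+1$ times. In both cases $\sum_v\phi(cQ(v))=\varepsilon|K|$ for $c\ne0$.

The polar form $\langle v,w\rangle=Q(v+w)-Q(v)-Q(w)$ is nondegenerate, so the characters of $V$ are $\chi_w(v)=\phi(\langle v,w\rangle)$. From $cQ(v)-\langle v,w\rangle=cQ(v-w/c)-Q(w)/c$ we get
$$\sum_v\phi(cQ(v))\overline{\chi_w(v)}=\varepsilon|K|\,\phi(-Q(w)/c)\qquad(c\ne0).\tag{4}$$

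Since $j\ge a$, there is an additive map $\iota:R\to K$ with kernel $pR$. Define $h$ and $h^*$ by
$$\begin{aligned}\psi(b\,h(x,v))&=\phi\big(\iota(b)Q(v)/\iota(x)\big)&&\text{for all }b\in R,\\ \psi(x\,h^*(b,\chi_w))&=\phi\big(-\iota(x)Q(w)/\iota(b)\big)&&\text{for all }x\in R.\end{aligned}$$
This is possible because the first right side is an additive character in $b$, and the second is an additive character in $x$. Now (3) is (4) with $c=\iota(b)/\iota(x)$. ∎

**Lemma 3.2.** Let $B\le A\le V$ with $V/A\cong B\cong C_1^j$ and $j\ge a$. If $A/B$ is $a$-ample, then so is $V$.

*Proof.* Suppose $p^kV=0$. Let $R=\mathrm{GR}(p^k,a)$, and let $h_0,h_0^*$ satisfy (3) for $A/B$. Take $K$ and $\iota$ as above. Identify both $V/A$ and $\widehat B$ with the additive group of $K$.

The ring $R$ is a free $\mathbb Z/p^k\mathbb Z$-module. So for each $z\in K$ there are group homomorphisms $\sigma_z:R\to V$ and $\tau_z:R\to\widehat V$ with
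$$\sigma_z(x)+A=z\iota(x),\qquad \tau_z(b)|_B=z\iota(b).$$

For $x\in R^\times$, every $v\in V$ is uniquely $\sigma_z(x)+w$ with $z\in K$ and $w\in A$. Define $h(x,v)$ by
$$\psi(b\,h(x,v))=\tau_z(b)(w)\;\psi\big(b\,h_0(x,w+B)\big)\qquad\text{for all }b\in R .$$

For $b\in R^\times$, every $\chi\in\widehat V$ is uniquely $\tau_z(b)\chi_1$ with $z\in K$ and $\chi_1\in B^\perp$. Let $\chi_0$ be the character of $A/B$ induced by $\chi_1$. Define $h^*(b,\chi)$ by
$$\psi(x\,h^*(b,\chi))=\overline{\chi(\sigma_z(x))}\;\psi\big(x\,h_0^*(b,\chi_0)\big)\qquad\text{for all }x\in R .$$
Again the two right sides are additive characters in $b$ and in $x$, respectively.

Let $x,b$ be units, and write $\chi=\tau_z(b)\chi_1$. The left side of (3) is
$$\sum_{z'\in K}\overline{\chi(\sigma_{z'}(x))}\sum_{w\in A}\tau_{z'}(b)(w)\,\overline{\chi(w)}\,\psi\big(b\,h_0(x,w+B)\big).$$
If $z'\ne z$, then $\tau_{z'}(b)\overline\chi$ is nontrivial on $B$, so the inner sum vanishes. If $z'=z$, the inner sum equals
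$$|B|\,\varepsilon\,|A/B|^{1/2}\,\psi\big(x\,h_0^*(b,\chi_0)\big).$$
Since $|B|\,|A/B|^{1/2}=|V|^{1/2}$, equation (3) follows. ∎

**Lemma 3.3.**

1. If $V$ has square order and $m(V)\ge2a$, then $V$ is $a$-ample.
2. Let $N$ have square order, and suppose that $N$ is noncyclic or that $\varepsilon=+1$. Then $N^a$ is $a$-ample.

*Proof.* (1) Write $V=C_e^m\times H$ with $p^{e-1}H=0$, and induct on $e$. The case $e=1$ is Lemma 3.1.

For $e\ge2$, put $j=\lceil m/2\rceil\ge a$. Let $A$ consist of the elements whose first $j$ coordinates in $C_e^m$ are divisible by $p$. Let $B$ be the product of the subgroups of order $p$ in the last $j$ factors of $C_e^m$. Then $B\le A$, and
$$A/B\cong\begin{cases}C_{e-1}^m\times H,&m\text{ even},\\ C_{e-1}^{m-1}\times C_{e-2}\times H,&m\text{ odd}.\end{cases}$$
In both cases $A/B$ has square order and exponent $p^{e-1}$, and $m(A/B)\ge2a$. Apply induction and Lemma 3.2.

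(2) A noncyclic group of order at least $p^3$ has a noncyclic subgroup of index $p$. It also has a noncyclic quotient by a subgroup of order $p$. So if $N$ is noncyclic and $|N|\ge p^4$, there are $B_0\le A_0\le N$ with $|N/A_0|=|B_0|=p$ and $A_0/B_0$ noncyclic. Apply Lemma 3.2 to $B_0^a\le A_0^a\le N^a$ and induct. The induction ends at $N=C_1^2$, where Lemma 3.1 applies.

If $\varepsilon=+1$, drop the requirement of being noncyclic and end at $N=0$. ∎

## 4. Three reduction rules

In this section $a\ge s$ and $R=\mathrm{GR}(p^k,a)$.

**Lemma 4.1.** Let $G=G_1\times G_2\times V$, where $G_1\cong G_2\cong C_k^a$, $k\ge1$, $p^kV=0$, and $V$ is $a$-ample. Then
$$X=\{(x,y,v):x\notin pG_1\},\qquad Y=\{\text{characters nontrivial on }p^{k-1}G_2\}$$
form a good pair.

*Proof.* Identify $G_1$ and $G_2$ with $R$. Let $(u,b,\chi)$ denote the character $(x,y,v)\mapsto\psi(ux+by)\chi(v)$. Then $X$ is given by $x\in R^\times$, and $Y$ by $b\in R^\times$. Define $F:X\to R$ and $F^*:Y\to R$ by
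$$F(x,y,v)=\frac{y+h(x,v)}x,\qquad F^*(u,b,\chi)=\frac{h^*(b,\chi)-u}b .$$

Let $c\in R^\times$. The Fourier transform of $1_X\psi(cF)$ at $(u,b,\chi)$ is
$$\frac1{|R|\,|V|^{1/2}}\sum_{x\in R^\times}\psi(-ux)\sum_{y\in R}\psi\big((c/x-b)y\big)\sum_{v\in V}\psi\big((c/x)h(x,v)\big)\overline{\chi(v)} .$$
The sum over $y$ vanishes unless $b$ is a unit and $x=c/b$. Applying (3) to the surviving term gives
$$\mathcal F_G\big(1_X\,\psi(cF)\big)=\varepsilon\,1_Y\,\psi(cF^*)\qquad(c\in R^\times).\tag{5}$$

Since $t$ divides $p^a$, we can partition $R$ into sets $S_1,\dots,S_t$, each meeting every coset of $p^{k-1}R$ in $p^a/t$ elements. The function $1_{S_i}-1/t$ sums to zero on each such coset. It is therefore a linear combination of the characters $y\mapsto\psi(cy)$ with $c\in R^\times$. The same combination of the identities (5) gives (1), with $X^{(i)}=F^{-1}(S_i)$ and $Y^{(i)}=(F^*)^{-1}(S_i)$. ∎

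We need this lemma inside sections. Let $G=R_1\times\dots\times R_l\times V$, where $R_\nu=R/p^{k_\nu}R$ and $1\le k_\nu\le k$. Label the characters of $G$ by $(b_1,\dots,b_l,\chi)$ with $b_\nu\in R_\nu$, acting as
$$(x_1,\dots,x_l,v)\longmapsto\psi\Big(\sum_\nu p^{k-k_\nu}b_\nu x_\nu\Big)\chi(v).$$

**Lemma 4.2.** Let $\alpha,\beta\in\mathbb Z_{\ge0}^l$ satisfy $\sum\alpha_\nu=\sum\beta_\nu$ and $e_\nu:=k_\nu-\alpha_\nu-\beta_\nu\ge0$. Let $i\ne j$ satisfy $e_i=e_j=e\ge1$. Suppose that
$$V'=V\times\prod_{\nu\ne i,j}C_{e_\nu}^a$$
is $a$-ample and that $p^eV'=0$. Then the following sets form a good pair:
$$\begin{aligned}X&=\{(x,v):\ p^{\alpha_\nu}\mid x_\nu\text{ for all }\nu,\ \ p^{\alpha_i+1}\nmid x_i\},\\ Y&=\{(b,\chi):\ p^{\beta_\nu}\mid b_\nu\text{ for all }\nu,\ \ p^{\beta_j+1}\nmid b_j\}.\end{aligned}$$

*Proof.* Put $A=\prod p^{\alpha_\nu}R_\nu\times V$ and $B=\prod p^{k_\nu-\beta_\nu}R_\nu\times0$. This section is balanced, and $A/B\cong\prod C_{e_\nu}^a\times V$. The group $B^\perp$ is given by $p^{\beta_\nu}\mid b_\nu$ for all $\nu$.

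Apply Lemma 4.1 to $A/B$, with the factors $i$ and $j$ as $G_1$ and $G_2$, and pull back by (2). The result is $(X,Y)$, because a character is nontrivial on $p^{e-1+\alpha_j}R_j=p^{k_j-\beta_j-1}R_j$ exactly when $p^{\beta_j+1}\nmid b_j$. ∎

**Proposition 4.3.** Let $a\ge s$.

**(R1)** If $k\ge1$, $p^kV=0$, and $V$ is $a$-ample, then
$$C_k^{2a}\times V\rightsquigarrow C_{k-1}^{2a}\times V .$$

**(R2)** If $k\ge2$, $p^{k-1}V=0$, and $C_{k-2}^a\times V$ is $a$-ample, then
$$C_k^{3a}\times V\rightsquigarrow C_{k-2}^{3a}\times V .$$

**(R3)** If $k\ge3$, $p^{k-1}V=0$, and both $C_{k-2}^a\times C_{k-1}^a\times V$ and $C_{k-2}^a\times C_{k-3}^a\times V$ are $a$-ample, then
$$C_k^{3a}\times C_{k-1}^a\times V\rightsquigarrow C_{k-2}^{3a}\times C_{k-3}^a\times V .$$

*Proof of (R1).* Use Lemma 4.1 with $A=pG_1\times G_2\times V$ and $B=p^{k-1}G_2$.

*Proof of (R2).* Write $G=R^3\times V$, and use bars for reduction modulo $p$. For a point $P$ and a line $L$ of the projective plane over $R/pR$, put
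$$X_P=\{(x,v):\bar x\text{ spans }P\},\qquad Y_L=\{(b,\chi):\bar b\ne0,\ L\text{ has equation }\bar b\cdot\bar x=0\}.$$
Let $A=pR^3\times V$ and $B=p^{k-1}R^3\times0$. The sets $X_P$ partition $G\setminus A$, and the sets $Y_L$ partition $\widehat G\setminus B^\perp$.

Suppose $P\in L$. A basis modulo $p$ lifts to a basis of $R^3$. So we may choose coordinates, with dual coordinates on the characters, in which $P=\langle(1,0,0)\rangle$ and $L$ is $\bar x_2=0$. Lemma 4.2, with $\alpha=(0,1,1)$, $\beta=(1,0,1)$ and $(i,j)=(1,2)$, shows that $(X_P,Y_L)$ is good.

The point–line incidence graph is regular and bipartite, so it has a perfect matching. The union of the matched pairs is $(G\setminus A,\widehat G\setminus B^\perp)$, which is therefore good.

*Proof of (R3).* Write $G=R^3\times R/p^{k-1}R\times V$. Define $A$ by $p\mid x_1,\dots,x_4$, and define $B$ by requiring that $B^\perp$ be given by $p\mid b_1,\dots,b_4$. Then $A/B$ is balanced and has the required isomorphism type.

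Apply the proof of (R2) with $R/p^{k-1}R\times V$ in place of $V$. It gives a perfect matching of points and lines for which every matched pair $(X_P,Y_L)$ is good. Choose a matched pair $(P_2,L_2)$ and a point $P_1\ne P_2$ on $L_2$. Let $L_1$ be the line matched to $P_1$. Since $L_1\neq L_2$, we can choose coordinates with
$$P_1=\langle(1,0,0)\rangle,\quad P_2=\langle(0,1,0)\rangle,\quad L_1:\bar x_2=0,\quad L_2:\bar x_3=0 .$$

Keep all the other matched pairs. It remains to prove that
$$(X_{P_1}\cup X_{P_2}\cup X_*,\ \ Y_{L_1}\cup Y_{L_2}\cup Y_*)\tag{6}$$
is good, where
$$X_*=\{p\mid x_1,x_2,x_3;\ p\nmid x_4\},\qquad Y_*=\{p\mid b_1,b_2,b_3;\ p\nmid b_4\}.$$

Let $z$ run over a set of representatives of $R/pR$ containing $0$. Subdivide four of these sets as follows:
$$\begin{aligned}X_{P_1}^z&:\ x_4\equiv zx_1 \pmod p,&\qquad Y_{L_1}^z&:\ b_3\equiv pzb_2\pmod{p^2},\\ X_{P_2}^z&:\ x_1\equiv pzx_2\pmod{p^2},&\qquad Y_{L_2}^z&:\ b_4\equiv zb_3\pmod p.\end{aligned}$$
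The following table uses every piece on each side of (6) exactly once.

| Pair | $\alpha$ | $\beta$ | $(e_1,e_2,e_3,e_4)$ | $(i,j)$ |
|---|---|---|---|---|
| $(X_*,Y_{L_1}^0)$ | $(1,1,1,0)$ | $(1,0,2,0)$ | $(k-2,k-1,k-3,k-1)$ | $(4,2)$ |
| $(X_{P_1}^z,Y_{L_1}^z)$, $z\ne0$ | $(0,1,1,1)$ | $(1,0,2,0)$ | $(k-1,k-1,k-3,k-2)$ | $(1,2)$ |
| $(X_{P_1}^0,Y_{L_2}^0)$ | $(0,1,1,1)$ | $(1,1,0,1)$ | $(k-1,k-2,k-1,k-3)$ | $(1,3)$ |
| $(X_{P_2}^z,Y_{L_2}^z)$, $z\ne0$ | $(2,0,1,0)$ | $(1,1,0,1)$ | $(k-3,k-1,k-1,k-2)$ | $(2,3)$ |
| $(X_{P_2}^0,Y_*)$ | $(2,0,1,0)$ | $(1,1,1,0)$ | $(k-3,k-1,k-2,k-1)$ | $(2,4)$ |

Rows 1, 3 and 5 are the pairs of Lemma 4.2 for the listed data. So is row 2, after the change of coordinates
$$x_2'=x_2+pzx_3,\quad x_4'=x_4-zx_1,\qquad b_1'=b_1+pzb_4,\quad b_3'=b_3-pzb_2 .$$
So is row 4, after the change
$$x_1'=x_1-pzx_2,\quad x_3'=x_3+pzx_4,\qquad b_2'=b_2+pzb_1,\quad b_4'=b_4-zb_3 .$$
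Unlisted coordinates are unchanged. Both changes are well defined and invertible, and both preserve the pairing $b_1x_1+b_2x_2+b_3x_3+pb_4x_4$.

In every row, $e=k-1$ and $V'\cong C_{k-2}^a\times C_{k-3}^a\times V$. So every pair in the table is good, and hence so is (6). ∎

## 5. Proofs of Theorems A and E

**Proposition 5.1.** If $G$ has square order and $m(G)\ge10s+6$, then $G\rightsquigarrow C_1^{2s}$, for either sign $\varepsilon$.

*Proof.* Let $c$ be the odd member of $\{s,s+1\}$, and put $T=4s+3c$. Every group whose ampleness is needed below has square order, and its ampleness follows from Lemma 3.3(1).

*Step 1: lowering the exponent.* Consider a group $G=C_k^m\times H$ of square order, with $p^{k-1}H=0$ and $m\ge T$. Put $f=2s$ if $m$ is even, and $f=3c$ if $m$ is odd. Then $m-f$ is even and at least $4s$. Hence
$$(m-f)/2=a+js\qquad\text{with }s\le a<2s\text{ and }j\ge1 .$$

Apply (R1) once with parameter $a$. This is allowed because the complementary factor has $f+2js\ge4s>2a$ cyclic factors $C_k$. Then apply (R1) $j$ times with parameter $s$. Each time the complementary factor has at least $f\ge2s$ factors $C_k$. We obtain
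$$G\rightsquigarrow C_k^f\times C_{k-1}^{m-f}\times H .$$
If $k=1$, then $m$ is even, and this says $G\rightsquigarrow C_1^{2s}$.

If $k\ge2$, continue with (R1) with parameter $s$ when $m$ is even, and with (R2) with parameter $c$ when $m$ is odd. Both are allowed because $m-f\ge4s\ge2c$. Thus
$$G\rightsquigarrow\begin{cases}C_{k-1}^m\times H,&m\text{ even},\\ C_{k-1}^{m-3c}\times C_{k-2}^{3c}\times H,&m\text{ odd}.\end{cases}\tag{7}$$

*Step 2: iterating.* For a group of exponent $p^k$, let $m_i$ be its number of factors $C_i$. Consider the condition
$$m_k\ge T,\qquad\text{and}\qquad m_k+m_{k-1}\ge T+3c\ \text{ if }k\ge2 .\tag{8}$$
The given group satisfies (8), since $T+3c=4s+6c\le10s+6$.

Suppose (8) holds and $k\geq2$. The multiplicities $m_i'$ after (7) satisfy
$$m'_{k-1}\ge m_k+m_{k-1}-3c\ge T .$$
If $k\ge3$, they also satisfy $m'_{k-1}+m'_{k-2}\ge m_k+m_{k-1}$. So the new group has exponent $p^{k-1}$ and satisfies (8). Induction on $k$ completes the proof. ∎

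**Proposition 5.2.** Let $M$ have square order and $m(M)\ge2$. If $\varepsilon=+1$, then $M^s\rightsquigarrow0$. If $\varepsilon=-1$ and $M$ has rank at least 4, then $M^s\rightsquigarrow C_1^{2s}$.

*Proof.* Put $M_0=0$ if $\varepsilon=+1$, and $M_0=C_1^2$ if $\varepsilon=-1$. Let $\mathcal M$ consist of $M_0$ and all groups satisfying the hypotheses for the given sign. It suffices to find, for each $M\in\mathcal M$ other than $M_0$, a smaller $M'\in\mathcal M$ with $M^s\rightsquigarrow(M')^s$.

Let $p^k=\exp M$. We use Proposition 4.3 with $a=s$, and check ampleness by Lemma 3.3(2). The groups to be checked all have square order. So only their being noncyclic needs attention, and only when $\varepsilon=-1$.

*Case 1: $m(M)\ne3$.* Write $M=C_k^2\times N$. If $\varepsilon=-1$, then $N$ is noncyclic. Rule (R1) gives $M'=C_{k-1}^2\times N$.

If $k=1$, then $M'$ is elementary abelian of even rank, and it is nonzero when $\varepsilon=-1$. If $k\ge2$, then $M'$ has the same rank as $M$, and $m(M')\ge2$ because $m(M)=2$ or $m(M)\ge4$. Thus $M'\in\mathcal M$.

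*Case 2: $M=C_k^3\times N$, where $p^{k-1}N=0$ and $N$ does not have exactly one factor $C_{k-1}$.* Square order forces $k\ge2$. If $\varepsilon=-1$, then $N\ne0$. If $k=2$, then $N$ is elementary abelian of even rank. Hence $C_{k-2}\times N$ is noncyclic when $\varepsilon=-1$, and (R2) gives $M'=C_{k-2}^3\times N$.

If $k=2$, then $M'=N\in\mathcal M$. If $k\ge3$, then the rank is unchanged and $m(M')\ge2$, so again $M'\in\mathcal M$.

*Case 3: $k\geq 2$ and $M=C_k^3\times C_{k-1}\times N$, where $p^{k-2}N=0$.* The first four factors have total order $p^{4k-1}$. Hence $N\neq0$, and so $k\ge3$. Both $C_{k-2}\times C_{k-1}\times N$ and $C_{k-2}\times C_{k-3}\times N$ are therefore noncyclic. Rule (R3) gives $M'=C_{k-2}^3\times C_{k-3}\times N$. This group has rank at least 4 and $m(M')\ge3$, so it lies in $\mathcal M$. ∎

**Proof of Theorem E.** Take $\varepsilon=+1$. Rule (R1) with $V=0$ gives $C_1^{2s}\rightsquigarrow0$. Hence $G\rightsquigarrow0$ by Proposition 5.1 or 5.2. Apply Proposition 2.1(2). ∎

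**Proof of Theorem A.** Take $\varepsilon=-1$. Under either hypothesis $n>t$, and $G\rightsquigarrow C_1^{2s}$ by Proposition 5.1 or 5.2. The main assertion follows from Proposition 2.1(1). The two special cases use classical starting schemes (see [1] and [6, Theorem 4.4]), which we recall.

(1) Let $t=q^2$ and $K=\mathbb F_t$, and let $Q$ be the norm form on $K^2$. For each of the $q+1$ one-dimensional $\mathbb F_q$-subspaces $L\subset K$, put $E_L=Q^{-1}(L\setminus\{0\})$. These sets partition $K^2\setminus\{0\}$, and each has size $(q-1)(t+1)$.

The set $L'=\{c:\phi(cL)=\{1\}\}$ is again a one-dimensional $\mathbb F_q$-subspace. For $w\neq0$, equation (4) gives
$$1+\overline{\chi_w(E_L)}=\frac1q\sum_{c\in L'}\sum_v\phi(cQ(v))\overline{\chi_w(v)}=-q\sum_{c\in L'\setminus\{0\}}\phi(-Q(w)/c).$$
The elements $-Q(w)/c$ run over the nonzero elements of a one-dimensional $\mathbb F_q$-subspace. So the last sum is $q-1$ or $-1$. Hence $\chi_w(E_L)\in\{q-1-t,\ q-1\}$, and $E_L$ is an NL($q-1$)-set.

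(2) Let $t$ be odd. Divide the $t+1$ one-dimensional subspaces of $\mathbb F_t^2$ into two equal families. Take the union of each family and remove $0$. Each resulting set has size $(t^2-1)/2$. A nontrivial character is trivial on exactly one of the subspaces, so the character values are $(t-1)/2$ and $-(t+1)/2$. Both sets are therefore NL($(t-1)/2$)-sets. ∎

## 6. Upper bounds and classifications

Let $G$ have order $n^2$ and exponent $p^k$ with $k\ge2$. Put $m=m(G)$ and
$$U=p^{k-1}G,\qquad W=\{x\in G:p^{k-1}x=0\}.$$
Then $|U|=|G/W|=p^m$.

We use the standard multiplier fact: if all character sums of $D\subseteq G$ are rational, then $jD=D$ for every integer $j$ prime to $p$. Indeed, $\chi(jD)$ is a Galois conjugate of $\chi(D)$, so the two sets have the same Fourier transform.

**Lemma 6.1.** If $D$ is an NL($r$)-set in $G$ with $1\le r<n/2$, then
$$p^m(r+1)\ge(p-1)n .$$
The inequality is strict if $D\cap U\ne\emptyset$.

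*Proof.* Let $S$ be the number of pairs $(x,y)\in D^2$ with $y-x\in U\setminus\{0\}$. Since $\mu=r(r+1)$ and $\mu-\lambda=n-2r>0$,
$$S=(p^m-1)\,r(r+1)-(n-2r)\,|D\cap U| .$$

For $x\in D\setminus W$, the $p-1$ elements $y=(1+ip^{k-1})x$ with $1\le i<p$ are distinct. They lie in $D$ and satisfy $y-x\in U\setminus\{0\}$. Hence $S\ge(p-1)|D\setminus W|$.

On the other hand,
$$|D\cap W|=p^{-m}\sum_{\chi\in W^\perp}\chi(D)\le p^{-m}\big(r(n+1)+(p^m-1)r\big)=r+rn/p^m .$$
So $|D\setminus W|\ge rn(p^m-1)/p^m$. Combining these estimates and dividing by $r(p^m-1)$ proves both claims. ∎

**Proof of Theorem B.** For the lower bound, put $e=\lfloor(m-6)/20\rfloor$. Apply Theorem A(1) under hypothesis (a), with $s=2e$ and $q=p^e$.

For the upper bound, if $G$ is elementary abelian then $d(G)\le n-1<p^m$. Otherwise, suppose that $G$ has an NL-scheme of type $(r_1,\dots,r_d)$ with $d\ge p^m+1$. Put $r=\min r_i$. Then $dr\le n-1$, so $r<n/2$.

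The inequality $\lambda\ge0$ gives $n\le r(r+3)$. Hence $d\le r+2$, and so $r\ge p^m-1$. By Lemma 6.1,
$$n-1\ \ge\ dr\ \ge\ p^mr+r\ \ge\ p^m(r+1)-1\ \ge\ (p-1)n-1\ \ge\ n-1 .$$
Equality holds throughout. Thus every $r_i$ equals $r$, and every class attains equality in Lemma 6.1. No class then meets $U$. This is impossible, since the classes cover $G\setminus\{0\}$. ∎

**Proof of Theorem C.** The implication (3)⇒(1) is Theorem A(2) under hypothesis (b), with $s=1$. The implication (1)⇒(2) is immediate.

Suppose that (2) holds and $m(G)=1$. Then $\exp G\ge p^2$. The complement of an NL($r$)-set in $G\setminus\{0\}$ is an NL($n-1-r$)-set, so we may assume $1\le r\le(n-1)/2$. Lemma 6.1 gives
$$\frac{n+1}2\ge r+1\ge\frac{(p-1)n}p\ge\frac{2n}3 .$$
Hence $n\le3$, which contradicts the rank condition. ∎

**Proof of Corollary D.** We have $G\cong M^{2e}$ with $M=\mathbb Z_{p^2}^j\times\mathbb Z_p^{2\ell-2j}$. This group $M$ has square order and rank $2\ell-j$, and $m(M)=j$. The first statement is Theorem A(1) under hypothesis (b), with $s=2e$.

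If $j=1$, then $p^{m(G)}=q^2$. For $r=n/q^2-1$, Lemma 6.1 would give $n\ge(p-1)n$. This is false for odd $p$. ∎

**Proof of Corollary F.** Let $|G|=n^2$. A set $D$ is a Hadamard difference set exactly when $f=1-2\cdot1_D$ satisfies
$$\sum_xf(x)f(x+u)=0\qquad\text{for all }u\ne0 .$$
It is reversible if $D=-D$. The two conditions together are equivalent to $\mathcal F_Gf$ taking only the values $\pm1$.

If $m(G)\ge2$, then Theorem E with $s=1$ gives an L($n/2$)-set, and such a set has this property. If $\exp G\le4$, then $G$ is a direct product of groups of order 4. In each of these $D=\{0\}$ works, and we take the tensor product of the corresponding functions $f$.

Conversely, suppose that $m(G)=1$, that $\exp G=2^k\ge8$, and that such an $f$ exists. Then $U=\{0,u\}$ and $W$ has index 2. For $x\notin W$ we have $x+u=(1+2^{k-1})x$, so the multiplier fact gives $f(x+u)=f(x)$. These elements make up half of $G$. The vanishing of $\sum_xf(x)f(x+u)$ therefore forces
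$$f(x+u)=-f(x)\qquad\text{for all }x\in W .$$
Take $g$ of order $2^k$ and put $x=2^{k-2}g$. Since $k\ge3$, we have $x\in W$. Also $x+u=3x=-x$. Thus $f(-x)=-f(x)$, which contradicts $D=-D$. ∎

## 7. What remains open

Theorem B determines $\log_pd(G)$ for large $m(G)$ only up to a constant factor. Theorem C leaves out ranks 2 and 3. Corollary D does not decide the case $j=1$ with even $q>2$, or the cases $j=\ell\in\{2,3\}$. Finally, Theorem A does not recover every earlier example with small $m(G)$, such as the extremal scheme of [6] or the schemes with three equal classes in [13].
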